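\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BR}{\mathrm{BR}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Finite Branch-and-Cut for Mixed-Integer GNEPs]{Finite Branch-and-Cut for Mixed-Integer\\ Generalized Nash Equilibrium Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The branch-and-cut (B\&C) method of Duguet, Harks, Schmidt, and Schwarz for
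mixed-integer games is known to terminate if the players have finitely many
best-response sets and their strategy sets do not depend on continuous
decisions of the rivals. We remove both restrictions by means of cuts in which
a player's deviation moves with the rivals' strategies. The resulting method
returns an exact pure equilibrium, or proves that none exists, in finitely many
steps for every polynomial game with compact strategy sets and bounded integer
variables. It needs no convexity, genericity, or constraint qualification, and
the number of cuts is at most singly exponential. The bound on the integer
variables cannot be dropped, since existence then becomes undecidable. For
players whose continuous subproblem is concave or quadratic over a polytope, or
convex with analytic constraints, we obtain finite termination with cuts of
polynomial size. Finally, we address the open question of when intersection
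cuts alone suffice. With a suitable basis they do for binary games, but they
can stall forever on a linear pure-integer game with five feasible profiles.
\end{abstract}

\keywords{Generalized Nash equilibrium problems, Mixed-integer games,
Branch-and-cut, Finite termination, Intersection cuts}
\subjclass[2020]{90C11, 90C57, 91-08}

\maketitle

\section{Introduction}

In a generalized Nash equilibrium problem (GNEP), the rivals of a player
influence both her costs and the options available to her. Models of energy
markets and of networks typically mix discrete decisions, such as starting a
plant or opening a link, with continuous quantities that compete for a common
capacity. Games of this kind need not have a pure Nash equilibrium (NE). An
exact method therefore has two tasks: it must find an NE if there is one, and
it must stop with a proof of non-existence otherwise.

\subsection{Our Contribution}

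\citet{DHSSa} introduced a branch-and-cut (B\&C) method for these games and
proved that its answer is correct whenever it stops. They guarantee termination
if only finitely many different best-response sets occur. For GNEPs, they also
require that the strategy sets depend on the rivals only through integer
variables. These hypotheses exclude basic situations. If a rival chooses
$s\in[0,1]$, then neither a player who minimizes $(y-s)^2$ nor a player who
fills the remaining capacity $1-s$ is covered.

The obstacle is that each of their cuts records one fixed deviation. We let the
deviation depend on the rivals' strategies, and we show how to draw such
dependencies from a finite list of explicit formulas. This gives the following
results.

\begin{enumerate}[label=(\roman*),leftmargin=22pt]
\item \emph{Finite termination} (Theorem~\ref{thm:main}). Suppose that the
integer parts of the best responses are bounded. Then B\&C terminates as soon
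as the problem of each player is, in her \emph{own continuous variables},
\begin{itemize}
\item polynomial, or
\item convex with a differentiable cost, analytic constraints, and variable
bounds, or
\item the minimization of a concave function over a polytope.
\end{itemize}
The dependence on the rivals and on her own integer variables is unrestricted,
and no constraint qualification is needed. We bound the number of cuts
explicitly. The theorem also covers the games for which \citet{DHSSa} prove
termination. The cuts have polynomial size in the convex case, in the concave
case, and for arbitrary quadratic costs over polytopes.

\item \emph{Sharpness} (Theorem~\ref{thm:undecidable}). If the integer parts of
the best responses may be unbounded, then existence of an NE is undecidable for
polynomial two-player games. This holds under the compactness assumptions of
\citet{DHSSa}, so no choice of computable cuts gives termination under those
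assumptions alone.

\item \emph{Intersection cuts} (Theorems~\ref{thm:ICpos} and~\ref{thm:ICneg}).
\citet[Section~6]{DHSSa} ask for conditions under which their method terminates
with intersection cuts (ICs). We show that it does so on binary games if the
basis contains the variable bounds, and on all their pure-integer games after
one additional branching rule. Without that rule it can run forever on a linear
pure-integer game.
\end{enumerate}

Our results concern exact computation. We bound the number of cuts, not the
time needed for the node problems, and we report no numerical experiments.

\subsection{Related Work}

The relaxation and the search scheme below are those of \citet{DHSSa}. Their
sequel on approximate equilibria \citep{DHSSb} proves termination under the
same kind of hypotheses. In \citet{DHSSc}, they show that linear-quadratic
games may have only irrational equilibria, and they give a finite enumeration
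algorithm for games with player-linear costs and uncoupled constraints. For
finite games, cuts from fixed deviations are due to \citet{DS}. \citet{HLHM}
extend them to finite games with shared constraints by enforcing a cut only
where its deviation is feasible. Our cuts are conditional in the same way.

Deviations that move with the rivals appear as the \emph{feasible extensions}
of \citet{NTZ} for continuous GNEPs. These are rational functions that are
feasible on the whole set of KKT points. Finite termination is proved there if
such extensions exist and only finitely many KKT points fail to be equilibria.
In bilevel optimization, \citet{ZA} and \citet{YGZY} add the optimality
conditions of a linear program for each integer response. Our convex cut
follows this pattern. Affine solution formulas for a fixed active set are
standard in multiparametric programming \citep{BMDP}.

Two further ingredients are classical. The certificate for convex players is a
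form of facial reduction \citep{BBZ,BW}, written as a single system in the
spirit of \citet{Ramana}. The construction for polynomial players uses the
deformation technique of real algebraic geometry \citep{Renegar,BPR}; see
\citet{HJ} for its eigenvalue form. For polynomial games with bounded integer
variables, decidability itself follows from quantifier elimination, which could
also be used to produce cuts. We do not claim decidability as new. What we add
for this class is a closed formula for a cut in terms of the integer part and
the active set of one best response, together with a direct proof that
finitely many of these cuts suffice.

ICs go back to \citet{Balas} and were brought to bilevel optimization by
\citet{FLMS}. The non-termination example of \citet[Appendix~D]{DHSSa} rests on
an irrational equilibrium and thus says nothing about pure-integer games.

\section{Problem Statement}

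Let $N=[n]=\{1,\dots,n\}$ be the set of players. Given the strategies $x_{-i}$
of her rivals, player~$i$ minimizes $\pi_i(x_i,x_{-i})$ over
\[
  X_i(x_{-i})=\{x_i\in\Z^{k_i}\times\R^{l_i} : g_i(x_i,x_{-i})\le 0\}.
\]
Here $\pi_i\colon\R^d\to\R$ and $g_i\colon\R^d\to\R^{m_i}$ with
$d=\sum_i(k_i+l_i)$. We write
$\hat W=\{x\in\R^d: g_i(x)\le0 \text{ for all } i\}$, and $W$ is the set of
points of $\hat W$ that meet the integrality conditions. The following is
implied by the standing assumption of \citet{DHSSa} and is in force throughout.

\begin{assumption}\label{ass}
The set $W$ is non-empty, $\hat W$ is compact, and each $\pi_i$ is bounded
on~$\hat W$. For all $x\in W$ and $i\in N$, the set $X_i(x_{-i})$ is compact and
$\pi_i(\cdot,x_{-i})$ is lower semicontinuous.
\end{assumption}

For $x\in W$, player~$i$ then has a non-empty compact set $\BR_i(x_{-i})$ of
best responses. We denote their cost by $\Phi_i(x_{-i})$ and put
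$\Phi(x)=(\Phi_i(x_{-i}))_{i\in N}$. We always have $\Phi(x)\le\pi(x)$, and
$x\in W$ is an NE if equality holds. In that case, $(x,\Phi(x))$ is called an
\emph{equilibrium tuple}.

We split a strategy of player~$i$ as $(z,y)\in\Z^{k_i}\times\R^{l_i}$ and define
\[
  Z_i=\{z : (z,y)\in\BR_i(x_{-i})\text{ for some } y \text{ and some }x\in W\}.
\]
This set is finite if the player's constraints include fixed bounds on her
integer variables. It is also finite if all feasible deviations stay in $W$, as
is the case for uncoupled and for shared constraints.

Once $i$ and $z$ are fixed, we abbreviate $l=l_i$, $m=m_i$, and
\[
  f(y)=\pi_i((z,y),x_{-i}),\qquad h(y)=g_i((z,y),x_{-i}),\qquad
  Y=\{y\in\R^l: h(y)\le 0\}.
\]
These objects depend on $x_{-i}$, although the notation does not show it.

\begin{definition}\label{def:types}
Player~$i$ is of type (F) if $\{\BR_i(x_{-i}):x\in W\}$ is finite. She is of one
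of the following types if $Z_i$ is finite and the stated property holds for all
$z\in Z_i$ and $x\in\hat W$.
\begin{itemize}[leftmargin=28pt]
\item[(L)] $h$ is affine and $f$ is concave on $Y$.
\item[(Q)] $h$ is affine and $f$ is a polynomial of degree at most two.
\item[(C)] $f$ is convex and differentiable, every $h_j$ is convex and real
analytic on~$\R^l$, and $h\le0$ includes lower and upper bounds on all
components of~$y$.
\item[(P)] $f$ and all $h_j$ are polynomials of degree at most $\delta_i$, where
$\delta_i\ge1$.
\end{itemize}
\end{definition}

Concavity and convexity will be used only at points $x\in W$. Type (Q) is a
special case of type (P), but it admits much smaller cuts.

\section{The Algorithm}

As in \citet{DHSSa}, a variable $\eta_i$ stands in for $\Phi_i(x_{-i})$. Fix
numbers $\eta_i^+\ge\sup_W\pi_i$. Each node~$t$ has a feasible set $F_t$, which
at the root is $\hat W\times\{\eta\in\R^n:\eta\le\eta^+\}$. The node objective is
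$\sum_i(\pi_i(x)-\eta_i)$, and it vanishes at equilibrium tuples.

\begin{definition}
A \emph{response cut} for player~$i$ is a set
$C=C^1\cup\dots\cup C^p\subseteq\hat W\times\R^n$, given by finitely many
\emph{pieces}, that contains $(x,\Phi(x))$ for all $x\in W$. It is \emph{exact
at} $x\in W$ if $(x,\eta)\in C$ implies $\eta_i\le\Phi_i(x_{-i})$.
\end{definition}

The condition $\eta_i\le\Phi_i(x_{-i})$ itself defines such a cut, but imposing
it would make the node problem a bilevel problem. We therefore use only
\emph{explicit} cuts. By this we mean that each piece is described by finitely
many equations and weak or strict inequalities in $(x,\eta)$ and auxiliary real
variables. These are formed by arithmetic operations from $f$, $h$, their
gradients, and, where they are polynomials in $y$, their coefficients. The
\emph{size} of a cut is the number of variables, operations, and data
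evaluations in this description.

Algorithm~\ref{alg} has two variants, one of which is fixed for the whole run.
The \emph{global} variant keeps each cut as a disjunctive constraint. The
\emph{local} variant branches on its pieces, so that every node problem is a
conjunction of constraints. If all nodes are pruned, the method reports that
there is no NE.

\begin{algorithm}
\caption{Processing Node $t$}\label{alg}
\begin{algorithmic}[1]
\State Find $(x^*,\eta^*)\in F_t$ with $\sum_i(\pi_i(x^*)-\eta_i^*)\le0$. If
there is none, prune $t$ and exit.\label{st:solve}
\State If $x^*\notin W$, branch on a fractional integer variable and exit.
\State Compute $\Phi(x^*)$. If $\pi(x^*)=\Phi(x^*)$, stop the method and return
$x^*$.\label{st:br}
\State Choose $i$ with $\eta_i^*>\Phi_i(x^*_{-i})$ and a response cut $C$ for $i$
that is exact at $x^*$.\label{st:cut}
\State \emph{Global:} Intersect the feasible sets of $t$ and of all open nodes
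with $C$ and go to Step~\ref{st:solve}.
\Statex \emph{Local:} Create children with feasible sets
$F_t\cap C^1,\dots,F_t\cap C^p$.
\end{algorithmic}
\end{algorithm}

The player in Step~\ref{st:cut} exists because
$\sum_i\Phi_i(x^*_{-i})<\sum_i\pi_i(x^*)\le\sum_i\eta_i^*$ at that point. In
Step~\ref{st:solve}, any point with non-positive objective value will do, which
matters since $F_t$ need not be closed. Steps~\ref{st:solve} and~\ref{st:br} are
treated as oracles; Corollary~\ref{cor} discusses when they can be carried out
exactly.

Fix integral bounds on the integer variables that are valid on $\hat W$, and
let $D$ be the sum of the lengths of these ranges.

\begin{lemma}\label{lem:label}
Suppose that each execution of Step~\ref{st:cut} receives one of $R<\infty$
labels. Suppose also that, whenever two executions have the same label, they
concern the same player and the earlier cut is exact at the later point~$x^*$.
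Then the method terminates, and it returns an NE if one exists. It generates at
most $R$ cuts in total in the global variant, and at most $R$ cuts on each path
from the root in the local variant.
\end{lemma}

\begin{proof}
Suppose that a label occurs twice, on one path in the case of the local
variant. The later point $(x^*,\eta^*)$ lies in the earlier cut, which is exact
at $x^*$. Hence $\eta_i^*\le\Phi_i(x^*_{-i})$, contrary to the choice of~$i$.
This proves the bounds on the number of cuts. Every integer branching shortens
the range of a variable, so a path contains at most $D$ of them. The tree has
depth at most $R+D$ and each node has finitely many children. Thus the method
terminates.

A returned point is an NE by Step~\ref{st:br}. An equilibrium tuple is feasible
at the root, lies in every response cut, and passes to some child at every
branching. Its objective value is zero, so a node containing it is not pruned.
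Hence all nodes can be pruned only if there is no NE.
\end{proof}

Most of our cuts arise as follows. A \emph{rule} for player~$i$ is a triple
$(z,\Delta,\sigma)$. It consists of $z\in\Z^{k_i}$, a real function $\Delta$ of
$x_{-i}$, and an $\R^l$-valued function $\sigma$ of $x_{-i}$ that is defined
where $\Delta\neq0$. Its cut has the $m+2$ pieces
\begin{equation}\label{eq:rule}
\begin{aligned}
  &\Delta=0;\\
  &\Delta\ne0,\quad h_1(\sigma),\dots,h_{j-1}(\sigma)\le0,\quad h_j(\sigma)>0
     \qquad (j\in[m]);\\
  &\Delta\ne0,\quad h(\sigma)\le0,\quad \eta_i\le f(\sigma).
\end{aligned}
\end{equation}
We say that the rule \emph{responds to} $x\in W$ if $\Delta(x_{-i})\ne0$ and
$(z,\sigma(x_{-i}))\in\BR_i(x_{-i})$.

\begin{lemma}\label{lem:rule}
For every rule, \eqref{eq:rule} is a response cut. It is exact at each
$x\in W$ to which the rule responds.
\end{lemma}

\begin{proof}
Let $x\in W$. If $(x,\Phi(x))$ lies in none of the first $m+1$ pieces, then
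$(z,\sigma)$ is a feasible strategy. So $\Phi_i(x_{-i})\le f(\sigma)$, and the
point lies in the last piece. If the rule responds to $x$, then only the last
piece contains points $(x,\eta)$, and $f(\sigma)=\Phi_i(x_{-i})$.
\end{proof}

Validity thus requires nothing of $\sigma$: a rule may be meaningless far from
the point where it was generated. The cuts of \citet{DHSSa} are closed and
stem from a fixed deviation. Both features have to be given up.

\begin{example}
Player~1 minimizes $-b$ over $b\in\{0,1\}$ subject to $b+s\le1$. Player~2 has
cost zero and chooses $s\in[0,1]$ subject to $b\le0$. The equilibria are the
points with $b=0$ and $s>0$. For $\eta^+=0$, the point $(b,s,\eta)=0$ is an
optimal vertex at the root and does not give an NE. It is a limit of
equilibrium tuples, so no closed valid cut removes it.

Now replace $b+s\le1$ by the constraint $y=s$ on a new continuous variable $y$
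of player~1. This game has no NE. Each fixed deviation is feasible for only one
value of $s$, so finitely many of them cannot prove this. The single rule with
$z=1$ and $\sigma(s)=s$ does.
\end{example}

\section{Cuts and Finite Termination}

We now construct the cut of Step~\ref{st:cut}. Fix $x^*\in W$, a player~$i$, and
the integer part $z$ of one of her best responses. At $x^*$, the set $Y$ is
compact, and so is the non-empty set $B$ of minimizers of $f$ on~$Y$. Choose
$y^*\in B$ such that its active set
\[
  A=\{j\in[m]:h_j(y^*)=0\}
\]
is inclusion-maximal among the points of~$B$. Such a point can be found with at
most $m$ further optimizations, by trying to make the constraints active one
after another. If $l=0$, we use the constant rule given by~$z$, so we assume
$l\ge1$ from now on.

\subsection{Polyhedral Strategy Sets}

For types (L) and (Q), write $h(y)=Gy-b$. For type (Q), also write
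$f(y)=\frac12y^\top Qy+q^\top y+c$ with $Q$ symmetric. All coefficients are
functions of $x_{-i}$. To a set $I\subseteq[m]$ with $|I|=l$ for type (L), and
with $|I|\le l$ for type (Q), we associate the square system
\begin{equation}\label{eq:lin}
  \text{(L)}\quad G_Iy=b_I,\qquad\qquad
  \text{(Q)}\quad
  \begin{pmatrix}Q&G_I^\top\\ G_I&0\end{pmatrix}
  \begin{pmatrix}y\\ \mu\end{pmatrix}
  =\begin{pmatrix}-q\\ b_I\end{pmatrix}.
\end{equation}
The rule of $(z,I)$ takes its determinant as $\Delta$ and the $y$-part of its
solution as $\sigma$. The cut \eqref{eq:rule} is explicit and of polynomial
size, since $\Delta=0$ can be expressed by a unit vector in the kernel, and
$\Delta\ne0$ by an inverse matrix.

The next argument is familiar from quadratic programming; cf.\ \citet{Vavasis}.

\begin{lemma}\label{lem:poly}
Let $I\subseteq A$ index a basis of the row space of $G_A$ at~$x^*$. Then
$|I|=l$ for type~(L), and for both types the rule of $(z,I)$ responds to~$x^*$.
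\end{lemma}

\begin{proof}
Let $v\ne0$ lie in $\ker G_I=\ker G_A$. Since $Y$ is compact, the numbers
$\theta$ with $y^*+\theta v\in Y$ form an interval $[\theta_-,\theta_+]$ with
$\theta_-<0<\theta_+$. At both ends the active set strictly contains~$A$. By
maximality, $f$ is strictly larger than $f(y^*)$ at both ends.

This is impossible if $f$ is concave. For type (L), we conclude that
$\ker G_I=\{0\}$. So $G_I$ is invertible and $y^*=G_I^{-1}b_I$.

For type (Q), the map $\theta\mapsto f(y^*+\theta v)$ is a non-constant
polynomial of degree at most two with a local minimum at zero. Hence
$(Qy^*+q)^\top v=0$ and $v^\top Qv>0$. As this holds for all non-zero
$v\in\ker G_I$, there is a $\mu$ such that $(y^*,\mu)$ solves~\eqref{eq:lin}. If
$(v,\mu')$ lies in the kernel of the matrix, then $G_Iv=0$ and $v^\top Qv=0$.
This gives $v=0$, and then $\mu'=0$ because the rows of $G_I$ are independent.
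Thus $\Delta\ne0$ at~$x^*$.
\end{proof}

\subsection{Convex Players}

For type (C), one cut handles all deviations with integer part~$z$. The KKT
conditions do not suffice for this, because the rivals may shrink $Y$ until it
has no interior. We replace them by a certificate that always exists.

\begin{lemma}\label{lem:cert}
Let $f$ and $h$ be as in type (C), and write
$\nabla h(y)\lambda=\sum_j\lambda_j\nabla h_j(y)$.
\begin{enumerate}[label=(\alph*),leftmargin=20pt]
\item $Y$ is empty if and only if there are $y\in\R^l$ and $\lambda\ge0$ with
\begin{equation}\label{eq:infeas}
  \nabla h(y)\lambda=0,\qquad \lambda^\top h(y)>0 .
\end{equation}
\item A point $y\in Y$ minimizes $f$ on $Y$ if and only if there are
$w^1,\dots,w^l\in\R^l$ and $\lambda^1,\dots,\lambda^{l+1}\ge0$ such that, with
$a^s=\nabla h(w^s)\lambda^s$,
\begin{equation}\label{eq:opt}
\begin{aligned}
  (\lambda^s)^\top h(y)&=0 &&\text{for } s\in[l+1],\\
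  \nabla h(y)\lambda^s&\in\spn\{a^1,\dots,a^{s-1}\} &&\text{for } s\in[l],\\
  \nabla f(y)+\nabla h(y)\lambda^{l+1}&\in\spn\{a^1,\dots,a^l\}.
\end{aligned}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Under \eqref{eq:infeas}, the convex function $\lambda^\top h$ has a positive
minimum, so $Y$ is empty. Conversely, let $Y$ be empty. The variable bounds make
$\max_jh_j$ coercive, so it attains a positive minimum at some~$y$. Zero is then
a convex combination of the gradients of those $h_j$ that attain the maximum at
$y$. This gives \eqref{eq:infeas}.

(b) Put $L_s=y+\{a^1,\dots,a^s\}^\perp$ and $L_0=\R^l$. Assume \eqref{eq:opt}. We
show by induction that $Y\subseteq L_s$. Suppose that $Y\subseteq L_{s-1}$, and
let $y'\in Y$ and $p=(\lambda^s)^\top h$. By \eqref{eq:opt}, the point $y$
minimizes $p$ on $L_{s-1}$ with value zero. As $p\le0$ on $Y$, the function $p$
vanishes on the segment from $y$ to $y'$. Being analytic, it vanishes on the
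whole line. Convexity gives
\[
  0=p(y+\theta(y'-y))\ge p(w^s)+(a^s)^\top\bigl(y+\theta(y'-y)-w^s\bigr)
  \quad\text{for all }\theta\in\R .
\]
Hence $(a^s)^\top(y'-y)=0$, that is, $y'\in L_s$. Finally, $y$ minimizes
$f+(\lambda^{l+1})^\top h$ on $L_l$. So every $y'\in Y$ satisfies
$f(y')\ge f(y')+(\lambda^{l+1})^\top h(y')\ge f(y)$.

For the converse we use the following theorem of the alternative
\citep[Theorem~21.2]{Rockafellar}. Suppose that a system of strict convex and
weak affine inequalities on an affine space has no solution, while its affine
part has one. Then some non-negative combination of its functions, with a
positive weight on at least one strict inequality, is non-negative on that
space.

Let $y$ be a minimizer, and suppose that $(\lambda^r,w^r)$ have been chosen for
$r<s$. Let $J$ index the functions $h_j$ that are not affine on~$L_{s-1}$. The
system
\[
  f-f(y)<0,\qquad h_j<0\quad (j\in J),\qquad h_j\le0\quad (j\notin J)
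\]
has no solution in $L_{s-1}$, and $y$ solves its affine part. We obtain
$(\lambda_0,\lambda)\ge0$ with $(\lambda_0,\lambda_J)\ne0$ such that
$\lambda_0(f-f(y))+\lambda^\top h\ge0$ on $L_{s-1}$. Evaluation at $y$ shows
$\lambda^\top h(y)=0$. Thus $y$ minimizes this function on $L_{s-1}$, and
\[
  \lambda_0\nabla f(y)+\nabla h(y)\lambda\in\spn\{a^1,\dots,a^{s-1}\}.
\]
If $\lambda_0>0$, set $\lambda^{l+1}=\lambda/\lambda_0$ and all remaining
vectors to zero; then \eqref{eq:opt} holds. If $\lambda_0=0$, then
$\lambda^\top h$ is not affine on $L_{s-1}$, because a sum of convex functions
is affine only if every summand is. In particular, it is not constant there, so
some $w\in L_{s-1}$ has $\nabla h(w)\lambda\notin\spn\{a^1,\dots,a^{s-1}\}$. We
set $(\lambda^s,w^s)=(\lambda,w)$, which lowers the dimension of $L_s$ by one,
and continue. After $l$ such steps we would have $L_l=\{y\}$ and $J=\emptyset$,
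which forces $\lambda_0>0$.
\end{proof}

The cut of $z$ has two pieces. The first is the system \eqref{eq:infeas} with
$\lambda\ge0$. The second consists of $h(y)\le0$, the system \eqref{eq:opt} with
all $\lambda^s\ge0$, and $\eta_i\le f(y)$. The span conditions are equations in
additional coefficient variables, so the cut is explicit and of polynomial
size.

\begin{lemma}\label{lem:convex}
This is a response cut. It is exact at every $x\in W$ at which player~$i$ has a
best response with integer part~$z$.
\end{lemma}

\begin{proof}
Let $x\in W$. If $Y$ is empty, then every $(x,\eta)$ lies in the cut by
Lemma~\ref{lem:cert}. Otherwise, the same lemma shows that $(x,\eta)$ lies in
the cut if and only if $\eta_i\le\min_Yf$. This minimum is at least
$\Phi_i(x_{-i})$, with equality if some best response has integer part~$z$.
\end{proof}

\subsection{Polynomial Players}

For type (P), the active constraints may define a singular set, and best
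responses need be neither isolated nor KKT points. We avoid these difficulties
by a penalty function whose stationary points are described by eigenvalues.

Put $e=2\delta_i$ and $E=e^l$. For $\tau>0$, consider
\[
  \Theta_\tau(y)=f(y)+\tau\sum_{j\in A}h_j(y)^2
     +\frac1{(e+1)\tau}\sum_{k=1}^l y_k^{e+1}.
\]
Its stationary points are the solutions of
\begin{equation}\label{eq:stat}
  y_k^e=-\tau\,\partial_kf(y)-\tau^2\,\partial_k\sum_{j\in A}h_j(y)^2,
  \qquad k\in[l].
\end{equation}
The right-hand sides have degree less than $e$ in $y$, and degree at most two
in~$\tau$.

Let $\omega(y)$ be the vector of the $E$ monomials in $y$ whose exponents are
all less than~$e$. Multiply an entry of $\omega(y)$ by $y_k$. Then rewrite the
product by repeatedly replacing, in each monomial, the first available factor
$y_r^e$ by the corresponding right-hand side of \eqref{eq:stat}. The product
has degree at most $le\le E$ in~$y$, and every replacement lowers the degree.
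After at most $E$ rounds we are left with a linear combination of the entries
of $\omega(y)$. This defines an $E\times E$ matrix $M_k(\tau)$ such that
\begin{equation}\label{eq:eigen}
  M_k(\tau)\,\omega(y)=y_k\,\omega(y)\quad\text{for every solution $y$ of
  \eqref{eq:stat}.}
\end{equation}
Its entries are polynomials in the coefficients of $f$ and $h$ and in $\tau$,
of degree at most $2E$ in~$\tau$. We expand its characteristic polynomial as
\[
  \chi_k(T,\tau)=\det(T\cdot\mathrm{Id}-M_k(\tau))
  =\sum_{a=0}^{2E^2}\sum_{b=0}^{E}c_{k,a,b}\,\tau^aT^b .
\]
Each $c_{k,a,b}$ is a polynomial in the coefficients of $f$ and $h$, and hence a
function of~$x_{-i}$. It is determined by $z$ and $A$ and does not otherwise
depend on~$x^*$.

For each $k\in[l]$, choose integers $0\le a_k\le2E^2$ and
$1\le r_k\le b_k\le E$, and put
\[
  P_k(T)=\sum_{b=0}^{b_k}c_{k,a_k,b}\,T^b,\qquad
  \Delta=\prod_{k=1}^l c_{k,a_k,b_k}.
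\]
Where $\Delta\ne0$, let $\sigma_k$ be the $r_k$-th smallest of the real parts of
the $b_k$ complex roots of~$P_k$, counted with multiplicity. This defines a
rule. Its cut is explicit, because $\sigma_k=u_{r_k}$ for every real solution
$(u,v)$ of
\[
  P_k(T)=c_{k,a_k,b_k}\prod_{s=1}^{b_k}\bigl(T-u_s-\sqrt{-1}\,v_s\bigr),
  \qquad u_1\le\dots\le u_{b_k},
\]
where real and imaginary parts of the coefficients in $T$ are compared, and
such a solution exists. Since $E\ge2$, there are
$(2E^2+1)E(E+1)/2\le E^5$ choices for each~$k$. Thus at most
$E^{5l}=(2\delta_i)^{5l^2}$ rules belong to the pair $(z,A)$.

\begin{lemma}\label{lem:alg}
One of the rules that belong to $(z,A)$ responds to~$x^*$.
\end{lemma}

\begin{proof}
All data are evaluated at~$x^*$. The set
$K=\{y\in B: h_j(y)=0\text{ for all }j\in A\}$ is compact and contains~$y^*$. By
the maximality of $A$, we have $h_j<0$ on $K$ for all $j\notin A$. Choose a
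compact set $U$ that contains $K$ in its interior and on which these strict
inequalities still hold.

Let $y^\tau$ minimize $\Theta_\tau$ on $U$. From
$\Theta_\tau(y^\tau)\le\Theta_\tau(y^*)$ and the compactness of $U$, we get a
constant $\kappa$ with
\[
  f(y^\tau)+\tau\sum_{j\in A}h_j(y^\tau)^2\le f(y^*)+\kappa/\tau
  \quad\text{for all }\tau>0 .
\]
Take a sequence $\tau\to\infty$ along which $y^\tau$ converges to some
$\bar y\in U$. Since $f$ is bounded on $U$, we obtain $h_j(\bar y)=0$ for
$j\in A$, as well as $f(\bar y)\le f(y^*)$. The other constraints hold on all
of~$U$. Therefore $\bar y\in K$, and $(z,\bar y)$ is a best response.

For large $\tau$ in the sequence, $y^\tau$ is an interior point of $U$ and hence
solves \eqref{eq:stat}. The vector $\omega(y^\tau)$ is non-zero, as one of its
entries is~$1$. So \eqref{eq:eigen} gives $\chi_k(y_k^\tau,\tau)=0$.

The polynomial $\chi_k$ is monic in $T$ and thus non-zero. Let $a_k$ be its
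degree in $\tau$. The coefficient of $\tau^{a_k}$ is a non-zero polynomial in
$T$; let $b_k$ be its degree. At $x^*$, this coefficient equals $P_k$, and
$\Delta\ne0$. Dividing $\chi_k(y^\tau_k,\tau)=0$ by $\tau^{a_k}$ and passing to
the limit yields $P_k(\bar y_k)=0$. Hence $b_k\ge1$, and there is an index $r_k$
with $\sigma_k(x^*_{-i})=\bar y_k$.
\end{proof}

The proof shows how to find the rule. The numbers $a_k$ and $b_k$ are read off
from $\chi_k$ at $x^*$, and the indices $r_k$ are found by testing at most $E^l$
points for feasibility and optimality. No penalty problem has to be solved.

\subsection{Finite Termination}

Combining the constructions gives our main result. Different players may be of
different types.

\begin{theorem}\label{thm:main}
Suppose that every player is of one of the types (F), (L), (Q), (C), or (P).
Then Step~\ref{st:cut} can always be performed with an explicit cut, and with
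the cuts above the B\&C method terminates for every choice of nodes, node
solutions, branching variables, and players. It returns an NE if one exists and
proves non-existence otherwise. The number of cuts, in total for the global
variant and on each path for the local variant, is at most $R=\sum_{i\in N}R_i$,
where
\[
R_i=\begin{cases}
  |\{\BR_i(x_{-i}):x\in W\}| &\text{for type (F)},\\[2pt]
  |Z_i|\binom{m_i}{l_i} &\text{for type (L)},\\[2pt]
  |Z_i|\sum_{r\le l_i}\binom{m_i}{r} &\text{for type (Q)},\\[2pt]
  |Z_i| &\text{for type (C)},\\[2pt]
  |Z_i|\,2^{m_i}(2\delta_i)^{5l_i^2} &\text{for type (P)}.
\end{cases}
\]
For all types except (P), the cuts have polynomial size.
\end{theorem}

\begin{proof}
We specify labels as in Lemma~\ref{lem:label}; each label includes the player.
For type (F), we use the constant rule given by any best response, with label
$\BR_i(x^*_{-i})$. This rule responds to every $x\in W$ with the same
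best-response set, so Lemma~\ref{lem:rule} applies. For types (L), (Q), and (P),
we use the rule from Lemma~\ref{lem:poly} or~\ref{lem:alg}, and the label is
the rule itself. Equal labels then mean equal cuts, and Lemma~\ref{lem:rule}
gives exactness. For type (C), we use Lemma~\ref{lem:convex} with label~$z$. In
each case, player~$i$ has at most $R_i$ labels.
\end{proof}

\begin{remark}
Under the hypotheses of the termination theorems in
\citet[Sections~4.1 and~4.3]{DHSSa}, all players are of type (F). Even for this
type, Theorem~\ref{thm:main} drops their restriction on the coupling. For the
other types, a cut is determined by finitely many indices and contains no
coordinate of a continuous node solution. Its coefficients therefore do not
grow during the run.
\end{remark}

\begin{corollary}\label{cor}
Let all $\pi_i$ and $g_i$ be polynomials in $x$ with rational coefficients, let
$\eta^+$ be rational, and let each player's constraints include fixed bounds on
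her integer variables.
\begin{enumerate}[label=(\alph*),leftmargin=20pt]
\item The method can be run exactly on a Turing machine. It returns an NE with
real algebraic coordinates or proves that there is none, and $R$ is at most
singly exponential in the input length.
\item If the constraints are affine and the costs have degree at most two, then
the node problems of the local variant need only linear and quadratic
constraints in $(x,\eta)$, and the tree has singly exponential size.
\item If the costs are affine as well, then each of these node problems is one
linear program, and the NE returned is rational.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) All players are of type (P). The integer parts can be enumerated, and the
remaining tasks are first-order problems over the reals with algebraic
coefficients. Such problems are decidable, and an algebraic solution can be
computed whenever there is a solution \citep{BPR}. The bound on $R$ follows from
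Theorem~\ref{thm:main}.

(b) We treat all players as type (Q). The matrix in \eqref{eq:lin} is constant,
so $\Delta$ is a non-zero constant and $\sigma$ is affine. Substituting $\sigma$
into \eqref{eq:rule} proves the first claim. Let $\bar m=\max_im_i$. Every
branching splits the $x$-space by the signs of affine functions from a fixed
list of at most $M=\bar mR+D+d$ functions. These have at most $(2M+1)^d$ sign
patterns on $\R^d$. Nodes of equal depth admit disjoint sets of patterns, and a
node with children admits at least one. Hence the tree has at most
$1+(\bar m+2)(R+D)(2M+1)^d$ nodes.

(c) All constraints are now linear. For Step~\ref{st:solve}, add the constraint
that the node objective is non-positive, require a slack of $\varepsilon\le1$ in
each strict inequality, and maximize~$\varepsilon$. The desired point exists if
and only if this rational linear program has a positive optimal value.
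\end{proof}

Part~(b) includes the game with a unique irrational equilibrium on which the
method with ICs cannot terminate \citep[Appendix~D]{DHSSa}.

For polynomial games, the only hypothesis of Theorem~\ref{thm:main} beyond
Assumption~\ref{ass} is that the sets $Z_i$ are finite. It cannot be removed.
As in \citet{Jeroslow}, we reduce from Hilbert's tenth problem. The difference
is that $\hat W$ and all strategy sets have to be compact.

\begin{theorem}\label{thm:undecidable}
No algorithm decides whether a given two-player game has an NE, even if its
data are polynomials with integer coefficients and Assumption~\ref{ass} holds.
\end{theorem}

\begin{proof}
It is undecidable whether an integer polynomial $p$ in $r$ variables has a zero
in positive integers \citep{Matiyasevich}. Given $p$, define the polynomial
\[
  \tilde p(s)=(s_1\cdots s_r)^{1+\deg p}\,p(1/s_1,\dots,1/s_r),
\]
which vanishes at $s=0$. Player~1 chooses $\nu\in\Z^r_{\ge0}$ and
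$b\in\{0,1\}^r$ subject to
\[
  b_js_j\le0,\qquad \nu_j(s_j\nu_j-1)\le0,\qquad
  \nu_j\bigl(1-s_j(\nu_j+1)\bigr)\le0\qquad(j\in[r]).
\]
Her cost is $-\sum_j\psi_j$ with
$\psi_j=b_j+\nu_j(1-s_j\nu_j)(s_j(\nu_j+1)-1)$. Player~2 has cost zero and
chooses a continuous vector $s\in[0,1]^r$ subject to $\tilde p(s)=0$ and
$\nu=b=0$.

The set $W=\hat W=\{(0,0,s):s\in[0,1]^r,\ \tilde p(s)=0\}$ is non-empty and
compact. The constraints of player~1 force $\nu_j=0$ if $s_j=0$, and
$\nu_j\le1/s_j$ otherwise. So her strategy sets are finite, and
Assumption~\ref{ass} holds.

Each $\psi_j$ is non-negative on feasible strategies. It can be made positive if
and only if $s_j=0$ or $1/(\nu_j+1)<s_j<1/\nu_j$ for some integer $\nu_j\ge1$.
Thus $(\nu,b)=0$ is a best response if and only if every $s_j$ is the
reciprocal of a positive integer. Player~2 never gains by deviating. Hence an NE
exists if and only if $p$ has a zero in positive integers.
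\end{proof}

\section{Intersection Cuts}\label{sec:IC}

We now return to the original method of \citet{DHSSa}. It solves each node
problem to optimality and, in place of a response cut, adds an IC to the
current node. We consider pure-integer games in which each $g_i$ is affine with
integer coefficients and each $\pi_i$ is continuous in $x$ and convex
in~$x_{-i}$.

Let $(x^*,\eta^*)$ be an integer-feasible node solution with
$\eta_i^*>\Phi_i(x^*_{-i})$, and let $y_i^*$ be a best response. The convex set
\[
  S=\{(x,\eta):\eta_i\ge\pi_i(y_i^*,x_{-i}),\ g_i(y_i^*,x_{-i})\le\mathbf 1\}
\]
has $(x^*,\eta^*)$, but no equilibrium tuple, in its interior. A \emph{basis}
consists of $d+n$ linearly independent node constraints that are tight at
$(x^*,\eta^*)$. Their slacks $\xi_j$ are affine coordinates with origin
$(x^*,\eta^*)$. Let $\alpha_j\in(0,\infty]$ be the supremum of $\xi_j$ over the
part of the non-negative $j$-th axis that lies in~$S$. The IC is
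\[
  \sum_j\xi_j/\alpha_j\ge1,
\]
and it is valid for the equilibrium tuples in the node. See
\citet[Section~4.2 and Appendix~C]{DHSSa} for these facts.

We keep integral bounds on all components of $x$ in each node problem and
impose two conventions before an IC is generated.
\begin{enumerate}[label=(\roman*),leftmargin=22pt]
\item If some $x_k^*$ lies strictly between its current bounds, we branch into
$x_k\le x_k^*$ and $x_k\ge x_k^*+1$ instead. This never happens in a binary game.
\item The basis consists of one tight bound for each component of $x$ and one
tight upper bound for each component of~$\eta$.
\end{enumerate}

\begin{theorem}\label{thm:ICpos}
A basis as in (ii) always exists. Under (i) and (ii), the method with ICs as its
only cuts terminates, and it generates at most $n|W|$ cuts on each path from
the root.
\end{theorem}

\begin{proof}
We show by induction that each node constraint involving $\eta$ has the form
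$\eta_j\le a(x)$ with a single index $j$ and an affine function~$a$. This is
true at the root. By optimality of $\eta^*$, each $\eta_j$ has a tight
constraint $\eta_j\le a_j(x)$. By (i), each component of $x$ has a tight bound,
whose slack we call~$\xi_k$. These constraints are linearly independent and form
a basis as in~(ii).

Along the axis of the slack $a_j(x)-\eta_j$, only $\eta_j$ changes. For
$j\ne i$, this axis stays in~$S$. For $j=i$, it leaves $S$ at
$\gamma=\eta_i^*-\Phi_i(x_{-i}^*)>0$. Hence the IC reads
\[
  \eta_i\le a_i(x)-\gamma+\gamma\sum_{k=1}^d\xi_k(x)/\alpha_k ,
\]
which has the required form. At $x=x^*$, it states that
$\eta_i\le\Phi_i(x^*_{-i})$. So the pair $(i,x^*)$ does not give rise to another
cut at this node or its descendants. Since every branching shortens the range
of a variable, the tree is finite.
\end{proof}

The theorem applies, for instance, to the generalized knapsack games of
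\citet{DHSSa}, for which no fallback strategy is then needed. For general
integer variables, convention (i) cannot simply be omitted, whichever basis is
used.

\begin{theorem}\label{thm:ICneg}
There is a pure-integer two-player GNEP with $|W|=5$, integral linear
constraints, and linear costs depending only on the player's own variables,
with the following property. For $\eta_i^+=\max_W\pi_i$ and every choice of
bases, the method of \citet{DHSSa} without its fallback strategy adds ICs at
the root forever. The game can be chosen with or without an NE.
\end{theorem}

The proof is given in Appendix~\ref{app}.

\section{Conclusion}

Cuts that follow the rivals' strategies make B\&C a finite method for all
polynomial mixed-integer GNEPs that satisfy Assumption~\ref{ass} and have
bounded integer best responses, and this last condition cannot be dropped. The
same scheme covers convex and concave players whose data are not polynomial.
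For pure-integer games, ICs suffice if they are generated at vertices of the
bounding box with a suitable basis, and they may fail otherwise.

Some questions remain open. Our cuts for general polynomial players are
exponentially large in the number of continuous variables, and we do not know
whether cuts of polynomial size can give finite termination for this class. We
have no construction for general nonconvex costs that are not polynomial.
Finally, the practical value of the small cuts of types (L), (Q), and (C) has
yet to be tested.

\appendix

\section{A Pure-Integer GNEP on Which Intersection Cuts Stall}\label{app}

\begin{proof}[Proof of Theorem~\ref{thm:ICneg}]
The two players solve
\begin{align*}
  &\min_{(u,w)\in\Z^2}\ -w &&\text{s.t.}\quad u=s,\quad 0\le w\le6,\\
  &\min_{s\in\Z}\ 0 &&\text{s.t.}\quad s=w,\quad 0\le s\le4,
\end{align*}
where each equation stands for two inequalities. Then $\hat W$ is the segment
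$u=w=s\in[0,4]$, and $\eta^+=(0,0)$. On $W$ we have $\pi_1=-s\ge-4$,
$\Phi_1=-6$, and $\Phi_2=0$, so there is no NE. Since $\eta_2\le0$, cuts are
generated only for player~1. Her unique best response to $s^*$ is $(s^*,6)$, and
\[
  S=\{(x,\eta):\eta_1\ge-6,\ |s-s^*|\le1\}.
\]

Put $H=s+\eta_1$. The root problem maximizes $H+\eta_2$, and the bound
$\eta_1\le0$ becomes $H\le s$. We use $(s,H)$ as coordinates in the plane given
by $u=w=s$ and $\eta_2=0$.

Suppose that no cut so far involves $\eta_2$. Suppose also that exactly two
inequalities are tight at the optimum, apart from the equations and
$\eta_2\le0$. As there are five variables, every basis consists of these two
inequalities, of $\eta_2\le0$, and of one inequality from each equation. Along
the axis of $\eta_2\le0$, only $\eta_2$ changes. This axis stays in $S$, so the
new cut does not involve $\eta_2$ either. The axes of the two inequalities lie
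in the plane. Within the plane, the IC is therefore given by the line through
the two points at which they leave~$S$, whichever basis is chosen. In each
iteration below, the optimum is unique and exactly two such inequalities are
tight.

The first optimum is $(4,4)$. Its axes leave $S$ at $(3,3)$ and $(4,-2)$, which
gives the cut $H\le18-5s$. The second optimum is $(3,3)$. Its axes leave $S$ at
$(2,2)$ and $(4,-2)$, which gives the cut $H\le2(3-s)$.

We have now reached the case $q=0$ of the following situation. The upper bounds
on $H$ are $H\le18-5s$ together with
\[
  H\le4^{-j}s\quad\text{and}\quad H\le2\cdot4^{-j}(3-s)
  \qquad\text{for } j=0,\dots,q .
\]
Let $\theta=4^{-q}$. The optimum is $(2,2\theta)$, where only the two bounds
with $j=q$ are tight. Its axes leave $S$ at $(1,\theta)$ and $(3,0)$, and the cut
is $H\le\frac\theta2(3-s)$. The next optimum is $(1,\theta)$, where only this cut
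and $H\le\theta s$ are tight. Its axes leave $S$ at $(0,0)$ and $(2,\theta/2)$,
and the cut is $H\le\frac\theta4s$. On all four segments we have
$\eta_1=H-s\ge-3$, so the constraint $\eta_1\ge-6$ of $S$ plays no role. This is
the same situation with $q+1$ in place of~$q$.

Every node solution is thus integral, is not an NE, and has objective value
$-H<0$. The root is never pruned or branched on, and the method does not stop.

Finally, add the constraint $w\le6u$ for player~1. This leaves $\hat W$
unchanged and makes $u=w=s=0$ the unique NE. At the points visited above we have
$s\ge1$. There the new constraint is not tight, and it changes neither the best
response nor~$S$. The run is therefore the same, and the NE is never found.
\end{proof}

\end{document}
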